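\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[top=1.4in, bottom=1.4in, left=1.25in, right=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\bbF{\mathbb{F}}\def\bbG{\mathbb{G}}\def\bbZ{\mathbb{Z}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
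\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\pD}{{}^pD}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{nota}[defn]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\numberwithin{equation}{section}

\title{Splitting the constant term functors with $\bbF_p$-coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the constant term functor on equivariant perverse $\bbF_p$-sheaves on the affine Grassmannian is an associated graded functor followed by a monoidal equivalence onto an explicit subcategory. In particular it has a monoidal section over its image. For split groups it follows that the morphism of Tannakian monoids attached to a Levi subgroup is an open immersion followed by a closed immersion onto a centralizer, which answers a question of Cass and P\'epin. The proof does not use fusion, and it applies to every connected reductive group over $\overline{\bbF}_p(\!(t)\!)$ and every special parahoric. In mixed characteristic the key equivalence holds unconditionally, and the full result holds exactly when the spherical Schubert varieties are $\varphi$-rational.
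\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Constant term functors for split groups}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. A parabolic subgroup $P$ with Levi factor $L$ gives morphisms of affine Grassmannians
$$\Gr_L \xleftarrow{\ q\ } \Gr_P \xrightarrow{\ s\ } \Gr_G,$$
and the constant term functor is $\CT_L^G = Rq_!\, s^*[\deg]$, where $\deg$ is a locally constant shift. With $\ell$-adic coefficients, the geometric Satake equivalence \cite{MV} turns this functor into restriction from the dual group of $G$ to the dual group of $L$. The latter is a closed subgroup, and it is the centralizer of its own center.

With $\bbF_p$-coefficients, Cass \cite{Cas} showed that the category $\cP_G$ of $L^+G$-equivariant perverse sheaves on $\Gr_G$ is the category of representations of an affine monoid scheme $M_G$. Cass and P\'epin \cite[1.2]{CP} proved that $\CT_L^G \colon \cP_G \to \cP_L$ is an exact faithful tensor functor. They also showed that it lands in a certain full subcategory $\cP_{L,-}$, and that it identifies the semi-simple objects of $\cP_G$ with those of $\cP_{L,-}$ \cite[6.6.2]{CP}. Dually there are homomorphisms
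\begin{equation} \label{dualmaps}
M_L \longrightarrow M_{L,-} \longrightarrow M_G.
\end{equation}
When $L$ is a maximal torus they proved that the first is an open immersion and the second a closed immersion. They left the case of general $L$ open \cite[7.3.1]{CP}, as it depends on the effect of $\CT_L^G$ on non-split extensions. In this paper we determine $\CT_L^G$ on all objects, and we also remove the assumption that $G$ is split.

\subsection{The main result}
Let now $G$ be any connected reductive group over a complete discretely valued field $E$ with residue field $k=\overline{\bbF}_p$. Let $K$ be the positive loop group of a special parahoric model, let $\Gr_G = LG/K$, and let $\cP_G$ be the category of $K$-equivariant perverse $\bbF_p$-sheaves on $\Gr_G$. See the end of the introduction for the precise conventions.

The $K$-orbits are those of the points $t_\nu$, where $\nu$ runs through a monoid $\Lambda_-$ of antidominant coweights. Let $X_\nu \subset \Gr_G$ be the closure of $Kt_\nu$ and let $Y_\nu \subset \Gr_L$ be the closure of $K_Lt_\nu$. Each $\nu$ has a class in $\pi_0(\Gr_L)$.

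\begin{defn} \label{defcats}
For $c \in \pi_0(\Gr_L)$, let $\cP_G^c \subset \cP_G$ be the full subcategory of objects whose composition factors are among the $\IC(X_\nu)$ with $\nu \in \Lambda_- \cap c$. Let
$$\cP_G^{(L)} := \bigoplus_{c \in \pi_0(\Gr_L)} \cP_G^c \ \subset\ \cP_G.$$
Let $\cP_{L,-} \subset \cP_L$ be the full subcategory of objects supported on $\Gr_{L,-} := \bigcup_{\nu \in \Lambda_-} Y_\nu$.
\end{defn}

Consider the following condition on $\Gr_G$:

\medskip

(R) \emph{for every $\nu \in \Lambda_-$, the complex $\bbF_p[\dim X_\nu]$ is a simple perverse sheaf on $X_\nu$.}

\medskip

\noindent It always holds when $E$ has characteristic $p$, cf.\ \ref{Rholds}. Our main result is proved in Section \ref{secCT}.

\begin{thm} \label{main}
Suppose that $E$ has characteristic $p$, or more generally that \textup{(R)} holds.
\begin{enumerate}[{\normalfont (i)}]
\item The functor $\CT_L^G \colon (\cP_G,*) \to (\cP_L,*)$ is exact, faithful and monoidal, and its essential image is $\cP_{L,-}$.
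\item It restricts to an equivalence of monoidal categories
$$\cP_G^{(L)} \xrightarrow{\ \sim\ } \cP_{L,-}.$$
Hence $\CT_L^G \colon \cP_G \to \cP_{L,-}$ has an exact, fully faithful, monoidal section.
\item Every object of $\cP_G$ has a functorial filtration whose associated graded defines an exact monoidal retraction $\gr \colon \cP_G \to \cP_G^{(L)}$, and $\CT_L^G \cong \CT_L^G \circ \gr$.
\end{enumerate}
\end{thm}

Thus $\CT_L^G$ forgets the extensions between different classes $c$, and it forgets nothing else. The same is true for Yoneda extensions of any length.

\begin{cor} \label{mainext}
Under the hypothesis of Theorem \ref{main}, let $\cF \in \cP_G^c$, $\cF' \in \cP_G^{c'}$ and $n \geq 0$. The map
$$\Ext^n_{\cP_G}(\cF,\cF') \longrightarrow \Ext^n_{\cP_L}(\CT_L^G \cF, \CT_L^G \cF')$$
is bijective if $c = c'$, and its target is zero if $c \neq c'$.
\end{cor}

\subsection{Tannakian interpretation}
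Return to the split setting of \cite{CP}. Let $T^\vee \subset M_G$ be the dual torus constructed there, and let
$$Z_L := \Spec \bbF_p[\pi_0(\Gr_L)] \subset T^\vee.$$
This is the center of the Langlands dual group of $L$. In Section \ref{secTann} we prove the following.

\begin{thm} \label{maintann}
Let $L$ be any standard Levi subgroup of the split group $G$.
\begin{enumerate}[{\normalfont (i)}]
\item The morphism $M_L \to M_{L,-}$ is a schematically dense open immersion.
\item The morphism $M_{L,-} \to M_G$ is a closed immersion whose image is the scheme-theoretic centralizer of $Z_L$. It has a retraction which is a homomorphism.
\item The unit group of $M_G$ is a semi-direct product $M_G^\times = N_L \rtimes M_L^\times$, where $N_L$ is pro-unipotent and $M_L^\times$ is the centralizer of $Z_L$ in $M_G^\times$.
\item The morphism $M_{L,-} \to M_G$ is an isomorphism if and only if $L = G$.
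\end{enumerate}
\end{thm}

Parts (i) and (ii) answer the question in \cite[7.3.1]{CP}. For $L=T$ the retraction is the eigenvalues homomorphism of \cite{CP}.

\subsection{Relation to mixed characteristic}
Cass and Xu \cite{CX} computed the constant terms and the convolutions of constant sheaves on Schubert varieties, for all $E$ and $G$. They do not work with perverse sheaves, and their computations are an input here. Cass and Louren\c{c}o \cite[1.1]{CL} showed that (R) is equivalent to the $\varphi$-rationality of the $X_\nu$, which they conjecture in mixed characteristic \cite[1.3]{CL}. We do not prove this conjecture. However, the main geometric step does not need it, and the rest cannot be had without it; cf.\ \ref{equiv} and \ref{necessary}.

\begin{thm} \label{mainmixed}
Let $E$ and $G$ be arbitrary.
\begin{enumerate}[{\normalfont (i)}]
\item Let $Y \subset \Gr_{L,-}$ be a closed finite union of $K_L$-orbits in the component $c$. Then restriction to $Y$, shifted by $\deg c$, is an equivalence from $K$-equivariant perverse $\bbF_p$-sheaves on $K \cdot Y$ to $K_L$-equivariant perverse $\bbF_p$-sheaves on $Y$.
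\item If $\CT_T^G$ preserves perversity, then \textup{(R)} holds.
\end{enumerate}
\end{thm}

Outside the setting of \cite{Cas} we do not construct a commutativity constraint on $\cP_G$. This is why Theorem \ref{main} is about monoidal functors, and why Theorem \ref{maintann} is stated for split groups only.

\subsection{Relation to the Levi lemma}
For split $G$, if $\nu' - \nu$ lies in the coroot lattice of $L$, then the transversal slice to $X_{\nu'}$ in $X_\nu$ is isomorphic to the corresponding slice for $L$. This is the Levi lemma of Malkin, Ostrik and Vybornov \cite[\S 3]{MOV}; see \cite{BR, Bie} for positive characteristic and for tamely ramified groups. Juteau \cite[\S 3]{Jut} used it to recover the equality of decomposition numbers for a reductive group and a Levi subgroup. Theorem \ref{mainmixed} (i) is an equivariant and categorical statement of the same kind.

An isomorphism of slices is not enough for our purpose, because one must still show that a sheaf coming from $L$ is equivariant for all of $K$. With coefficients prime to $p$, a perverse sheaf which is constant along the orbits is automatically equivariant \cite[Appendix A]{ALRR}. We have no such principle for $\bbF_p$-coefficients, where the affine line has infinite-dimensional cohomology. In mixed characteristic the usual construction of the slices is not available either.

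\subsection{Proof strategy}
Let $K^-K_LK^+ \subset K$ be the big cell. The elements of $LL$ above $\Gr_{L,-}$ contract $K^-$, and their inverses contract $K^+$. This is the positivity condition of Bushnell and Kutzko \cite[\S 6]{BK}. It implies that $K^+$ fixes $Y$, and that $K^-Y$ is an open subset of $KY$ which retracts onto $Y$.

Given a sheaf on $Y$, we pull it back along the retraction and take the intermediate extension to $KY$. Near the identity of $K$, the retraction intertwines the action of $K$ with that of $K_L$. This gives the equivariance isomorphism on an open set, and the uniqueness of intermediate extensions spreads it everywhere.

Under (R), extensions between simple objects go in one direction only, which gives the filtration in Theorem \ref{main}. On its graded pieces $\CT_L^G$ is restriction to $\Gr_L$. The compatibility with convolution is then a base change morphism, and no Beilinson--Drinfeld Grassmannian is needed.

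\subsection{Outline}
Section \ref{secRec} lists the results that we quote. In Section \ref{secRep} we describe the open repeller of a Schubert variety, and in Section \ref{secRes} we use it to prove Theorem \ref{mainmixed} (i). Section \ref{secCT} contains the proofs of Theorem \ref{main}, Corollary \ref{mainext} and Theorem \ref{mainmixed} (ii). Theorem \ref{maintann} is proved in Section \ref{secTann}.

\bigskip

\textbf{Notation.}
Let $\cO$ be the ring of integers of $E$ and $\varpi$ a uniformizer. The assumption $k = \overline{\bbF}_p$ is made only in order to quote \cite{CX}. If $E = k(\!(t)\!)$ and $G$ is split, then $k$ may be any algebraically closed field of characteristic $p$.

The group $G$ is quasi-split. Fix a maximal split torus $S$, its centralizer $T$, a Borel subgroup $B \supset T$, and the parahoric group scheme $\cG$ of a special vertex in the apartment of $S$. Let $\Lambda$ be the group of Galois coinvariants of $X_*(T)$. For $\nu \in \Lambda$ choose a preimage $t_\nu \in T(E)$ under the Kottwitz map, normalized so that $\nu(\varpi) \mapsto \nu$ for $\nu \in X_*(S)$.

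Let $\Delta$ be the set of absolute simple roots and $2\rho$ the sum of the absolute positive roots. We pair a character of $T$ with $\nu \in \Lambda$ by using the Galois average of a lift of $\nu$. Let $\Lambda_-$ be the set of $\nu$ with $\langle \alpha,\nu\rangle \leq 0$ for all $\alpha \in \Delta$. Let $Q^+ \subset Q \subset \Lambda$ be the monoid and the group generated by the classes of the simple coroots.

Let $P = U \rtimes L$ be a standard parabolic subgroup with $T \subset L$, and let $P^- = U^- \rtimes L$ be its opposite. An index $L$ indicates an object attached to $L$ in place of $G$. We label orbits by antidominant coweights, so our $X_\nu$ is the variety $\Gr_G^{\leq w_0(\nu)}$ of \cite{CP}.

\section{Recollections} \label{secRec}
\numberwithin{defn}{subsection}

Except in Section \ref{secTann}, all $k$-schemes are replaced by their perfections. This does not change the \'etale sites.

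\subsection{Perverse $\bbF_p$-sheaves}
Let $X$ be the perfection of a separated $k$-scheme of finite type. Gabber \cite{Gab} defined the perverse $t$-structure on $D^b_c(X,\bbF_p)$ and showed that its heart has objects of finite length. A complex $\cF$ lies in $\pD^{\leq 0}$ if and only if $\dim \supp \cH^{-j}(\cF) \leq j$ for all $j$. In particular $f^*[d]$ is right $t$-exact whenever the fibers of $f$ have dimension at most $d$. We use the following facts from \cite[\S\S 2--3]{Cas}.

\begin{enumerate}
\item[(P1)] For an open immersion $j \colon V \to X$, the functor $j_{!*}$ is fully faithful. Its image consists of the perverse sheaves with no nonzero subobject or quotient supported on $X \setminus V$. For $Z \subset X$ closed and irreducible, the intermediate extension $\IC(Z)$ of $\bbF_p[\dim Z]$ from a smooth dense open subset of $Z$ is simple, and $\dim \supp \cH^{-j}(\IC(Z)) < j$ for $j < \dim Z$ whenever this sheaf is nonzero.
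\item[(P2)] If $f$ is smooth of relative dimension $d$, then $f^*[d]$ is $t$-exact and commutes with intermediate extensions.
\item[(P3)] Let a smooth connected group $J$ act on $X$. The $J$-equivariant perverse sheaves form the full subcategory $P_J(X)$ of those $\cF$ for which there is an isomorphism $\act^*\cF \cong \pr^*\cF$ on $J \times X$. This subcategory is stable under subquotients.
\end{enumerate}

External products of perverse sheaves are perverse. Indeed, the Riemann--Hilbert correspondence of \cite{EK} turns them into external tensor products over the field $k$.

\subsection{The Cartan decomposition} \label{cartan}
Let $K = L^+\cG$. It is the limit of the smooth connected groups $K_n$ obtained by reduction modulo $\varpi^n$. The quotient $\Gr_G = LG/K$ is ind-projective, and $K$ acts on each Schubert variety through some $K_n$. The orbits are the $Kt_\nu$ for $\nu \in \Lambda_-$, the stabilizers are connected, and
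\begin{equation} \label{closure}
d_\nu := \dim X_\nu = -\langle 2\rho,\nu\rangle, \qquad X_{\nu'} \subset X_\nu \iff \nu' - \nu \in Q^+.
\end{equation}
The connected components are indexed by $\Lambda/Q$, and each contains a unique closed orbit. See \cite{Ri13}, \cite[\S 2]{ALRR} and \cite[\S 2.1]{CX}.

Let $X \subset \Gr_G$ be a locally closed finite union of orbits. By (P3) and the connectedness of the stabilizers, the simple objects of $P_K(X)$ are the $\IC$-sheaves of the orbit closures in $X$. Their endomorphism rings are $\bbF_p$, so all $\Hom$ groups in $P_K(X)$ are finite.

\subsection{Attractors and repellers}
Fix a dominant cocharacter $\eta \colon \bbG_m \to S$ with centralizer $L$. It determines smooth closed subgroups $\cU^-, \cL, \cU$ of $\cG$ with connected fibers, and the multiplication $\cU^- \times \cL \times \cU \to \cG$ is an open immersion \cite[2.1.8]{CGP}. The group $\cL$ is a special parahoric model of $L$, cf.\ \cite[Appendix A]{Ri16}. Put
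$$K^- = L^+\cU^-, \qquad K_L = L^+\cL, \qquad K^+ = L^+\cU.$$
Multiplication identifies $K^- \times K_L \times K^+$ with a dense open subset $K^\circ \subset K$, the preimage of the big cell in the special fiber of $\cG$. We write $K_n^-$ and $K_n^\circ$ for the images in $K_n$.

For $c \in \pi_0(\Gr_L) = \Lambda/Q_L$, let $i_c \colon \Gr_L^c \to \Gr_G$ be the closed immersion of the corresponding component. Let $S_c \subset \Gr_P$ and $T_c \subset \Gr_{P^-}$ be the components above $\Gr_L^c$. They are components of the attractor and of the repeller for $\eta$, and they are locally closed in $\Gr_G$; see \cite{HR} and \cite[\S 5]{AGLR}. We denote the projections by $q \colon S_c \to \Gr_L^c$ and $r \colon T_c \to \Gr_L^c$.

The homomorphism $\deg := \langle 2\rho - 2\rho_L, \cdot\rangle \colon \Lambda \to \bbZ$ factors through $\Lambda/Q_L$. The constant term functor is $\CT_L^G = \bigoplus_c F_c$, where
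$$F_c(\cF) := Rq_!(\cF|_{S_c})[\deg c].$$

\subsection{Constant sheaves on Schubert varieties}
Let $m \colon \Gr_G \ttimes \Gr_G := LG \times^K \Gr_G \to \Gr_G$ be the convolution morphism.

\begin{thm}[Cass, Cass--P\'epin, Cass--Xu] \label{input}
Let $\nu,\nu' \in \Lambda_-$ and $c \in \Lambda/Q_L$.
\begin{enumerate}[{\normalfont (i)}]
\item If $\nu \in c$, then $S_c \cap X_\nu = \Gr_L^c \cap X_\nu$. If $\nu \notin c$, then $Rq_!(\bbF_p|_{S_c \cap X_\nu}) = 0$.
\item The morphism $m$ maps $X_\nu \ttimes X_{\nu'}$ onto $X_{\nu+\nu'}$, and for this restriction the unit $\bbF_p \to Rm_*\bbF_p$ is an isomorphism.
\end{enumerate}
\end{thm}

For split groups in equal characteristic, see \cite[3.7.1--3.7.3]{CP} and \cite[1.2]{Cas}. In general, see \cite[\S 2]{CX}, in particular Theorem 2.31, together with \cite[\S 1.1.3]{CX} for the specialization to special parahorics.

\begin{thm}[{\cite[1.1, 1.4]{CL}}] \label{Rholds}
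If $E$ has characteristic $p$, then \textup{(R)} holds.
\end{thm}

The split case is \cite[1.5]{Cas}. The underlying result on singularities was proved for almost all groups in \cite{FHLR}.

Convolution is defined as in \cite[\S 6.2]{Cas}. For $\cF,\cF' \in \cP_G$, the pullback of $\cF \boxtimes \cF'$ to $LG \times \Gr_G$ descends to a perverse sheaf $\cF \tbox \cF'$ on $\Gr_G \ttimes \Gr_G$. One puts $\cF * \cF' := Rm_*(\cF \tbox \cF')$, and the associativity constraint comes from the triple twisted product. Under (R) we write $\IC_\nu = \IC(X_\nu) = \bbF_p[d_\nu]$. Then \ref{input} (ii) gives $\IC_\nu * \IC_{\nu'} = \IC_{\nu+\nu'}$. By d\'evissage, $*$ preserves $\cP_G$ and is exact in each variable.

\section{The open repeller of a Schubert variety} \label{secRep}

In this section and the next we do not assume (R).

\subsection{The antidominant part of $\Gr_L$}

\begin{lem} \label{comb}
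Let $\nu \in \Lambda_-$.
\begin{enumerate}[{\normalfont (i)}]
\item If $\nu' \in \nu + Q^+$, then $\deg \nu' \geq \deg \nu$, with equality if and only if $\nu' \in \nu + Q_L^+$.
\item If $\nu' \in \nu + Q_L^+$ is antidominant for $L$, then $\nu' \in \Lambda_-$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $\langle \alpha,\beta^\vee\rangle \leq 0$ for distinct simple roots $\alpha,\beta$. Hence $\deg \beta^\vee \geq 2$ for $\beta \in \Delta \setminus \Delta_L$, while $\deg \beta^\vee = 0$ for $\beta \in \Delta_L$. This gives (i). For (ii), the set $\Delta_L$ is Galois stable, so $\langle \alpha,\nu'\rangle \leq \langle \alpha,\nu\rangle \leq 0$ for all $\alpha \in \Delta \setminus \Delta_L$.
\end{proof}

By part (ii), $\Gr_{L,-}$ is exactly the union of the orbits $K_Lt_\nu$ with $\nu \in \Lambda_-$.

\begin{lem} \label{contract}
If $y \in LL$ lies above $\Gr_{L,-}$, then $y^{-1}K^+y \subset K^+$ and $yK^-y^{-1} \subset K^-$. In particular $K^+$ fixes $\Gr_{L,-} \subset \Gr_G$ pointwise.
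\end{lem}

\begin{proof}
All schemes involved are reduced with dense $k$-points, so it suffices to consider $k$-points. Since $K_L$ normalizes $K^\pm$, we may take $y = t_\nu$ with $\nu \in \Lambda_-$. The groups $\cU(\cO)$ and $\cU^-(\cO)$ are products of steps of the Bruhat--Tits filtrations of the relative root groups. Conjugation by $t_\nu$ shifts the filtration for the root $a$ by $\langle a,\nu\rangle$. This number is $\leq 0$ for positive $a$ and $\geq 0$ for negative $a$.
\end{proof}

\begin{nota} \label{setup}
Fix $c \in \Lambda/Q_L$ and a nonempty finite set $A \subset \Lambda_- \cap c$ such that $Y := \bigcup_{\nu \in A} K_Lt_\nu$ is closed. Put
$$X := KY = \bigcup_{\nu \in A} Kt_\nu, \qquad \overline{X} := \bigcup_{\nu \in A} X_\nu, \qquad e := -\deg c.$$
By \eqref{closure} and \ref{comb} (i), the orbits in $\overline{X} \setminus X$ are exactly the orbits in $\overline{X}$ of degree $> \deg c$, and $X$ is open in $\overline{X}$. Let $i \colon Y \to X$ be the inclusion.

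Choose a point $y_0$ in the closed orbit of $\Gr_L^c$. It lies in $Y_\nu$ for every $\nu \in A$. Finally, fix $n \geq 1$ such that $K$ acts on $\overline{X}$ through $K_n$.
\end{nota}

\subsection{The retraction}

\begin{prop} \label{repeller}
Let $\Omega := T_c \cap \overline{X}$, and let $\Omega_\nu := T_c \cap X_\nu$ for $\nu \in A$.
\begin{enumerate}[{\normalfont (i)}]
\item The subset $\Omega_\nu$ is open in $X_\nu$ and equal to $K^-Y_\nu$. Hence $\Omega = K^-Y$ is an open neighborhood of $Y$ in $X$.
\item The projection $r$ restricts to a morphism $r \colon \Omega \to Y$ with $r(uy) = y$ for $u \in K^-$ and $y \in Y$. Its fibers have dimension $e$, and $r^{-1}(Y_\nu) = \Omega_\nu$.
\item We have $\Gr_L^c \cap X_\nu = Y_\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\widetilde{Y}_\nu \subset LL$ be the preimage of $Y_\nu$. The subset $K^-\widetilde{Y}_\nu$ is closed in $LP^- = LU^- \times LL$. By \ref{contract} it is stable under right multiplication by $K^- \rtimes K_L$. So its image $K^-Y_\nu$ is closed in $T_c$, and this image is contained in $X_\nu$.

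By \ref{contract} again, $K^\circ t_\nu = K^-K_Lt_\nu$ is contained in $K^-Y_\nu$. As $K^\circ$ is dense in $K$, the set $K^-Y_\nu$ is dense in $X_\nu$. Thus the locally closed subset $\Omega_\nu$ of $X_\nu$ is dense, hence open. The subset $K^-Y_\nu$ is closed and dense in $\Omega_\nu$, hence equal to it. This proves (i).

The formula $r(uy) = y$ is the definition of $r$. It gives $r^{-1}(Y_\nu) = \Omega_\nu$. It also gives (iii), since a point of $\Gr_L^c \cap X_\nu$ lies in $\Omega_\nu$ and is fixed by $r$. Lastly, $r$ is $K_L$-equivariant and $r^{-1}(K_Lt_\nu) = K^-K_Lt_\nu$ is dense in $X_\nu$. So the fibers above $K_Lt_\nu$ have dimension $d_\nu - d_\nu^L = e$.
\end{proof}

\subsection{Local sections}

\begin{lem} \label{sections}
For every affine open $\Omega' \subset \Omega$ there is a morphism $\sigma \colon \Omega' \to K^-$ such that $z = \sigma(z)\, r(z)$ for all $z \in \Omega'$.
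\end{lem}

\begin{proof}
We first construct $K_L$-stable normal subgroups $K^- = N_0 \supset N_1 \supset \cdots$ such that $K^- = \varprojlim K^-/N_j$ and each $N_j/N_{j+1}$ is a vector group with a linear action of $K_L$. The congruence filtration has this property below its first step, so it suffices to filter the special fiber $\cU_k^-$.

The cocharacter $\eta^{-1}$ contracts $\cU_k^-$ to the identity. Hence its coordinate ring (before perfection) is a graded Hopf algebra, and it is a polynomial ring on homogeneous generators of positive degree. The elements of degree strictly between $0$ and $j$ generate the ideal of a normal subgroup $\cU^-_{k,j}$. The functions of degree $j$ on this subgroup are primitive, and they identify $\cU^-_{k,j}/\cU^-_{k,j+1}$ with a vector group. Since $\cL_k$ commutes with $\eta$, it preserves these subgroups and acts linearly on the quotients.

Now let $\widetilde{\Omega} = K^-\widetilde{Y} \subset LP^-$ be the preimage of $\Omega$. It is a $K^- \rtimes K_L$-torsor over $\Omega$. The action map $K^- \times Y = \widetilde{\Omega}/K_L \to \Omega$ is the limit of the tower
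$$\cdots \longrightarrow \widetilde{\Omega}/N_2K_L \longrightarrow \widetilde{\Omega}/N_1K_L \longrightarrow \widetilde{\Omega}/N_0K_L = \Omega.$$
The group $N_jK_L$ acts on $N_j/N_{j+1}$ by affine transformations, so each step is a torsor under a vector bundle. Such torsors are trivial over affine schemes. Hence the inclusion $\Omega' \to \Omega$ lifts through each step in turn, and thus to $K^- \times Y$.
\end{proof}

\section{Restriction to the Levi subgroup} \label{secRes}

We keep the notation of \ref{setup} and \ref{repeller}.

\subsection{Pullback along the retraction}

\begin{lem} \label{pullback}
The functor $r^*[e] \colon D_c^b(Y,\bbF_p) \to D_c^b(\Omega,\bbF_p)$ is $t$-exact and conservative, and it sends $\IC(Y_\nu)$ to $\IC(\Omega_\nu)$.
\end{lem}

\begin{proof}
It is conservative because $r$ has a section, and it is right $t$-exact by \ref{repeller} (ii). Let $a \colon K_n^- \times Y \to \Omega$ be the action map, so that $r \circ a = \pr$. The fibers of $a$ are cosets of stabilizers, so they have dimension $\delta := \dim K_n^- - e$. Thus $a^*[\delta]$ is right $t$-exact. The remaining assertions are local on $\Omega$, so we work over an affine open $\Omega'$. There $a$ has a section by \ref{sections}, and hence $a^*$ is faithful.

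Let $\cA$ be perverse on $Y$. For every $\cB \in D_c^b(\Omega',\bbF_p)$ we get an injection
\begin{equation} \label{inj}
\Hom(\cB, r^*\cA[e]) \hookrightarrow \Hom(a^*\cB[\delta], \pr^*\cA[e+\delta]).
\end{equation}
The complex $\pr^*\cA[e+\delta]$ is perverse by (P2). So the right side vanishes for $\cB \in \pD^{\leq -1}$, and $r^*\cA[e]$ is perverse.

Now take $\cA = \IC(Y_\nu)$, and let $\cB$ be perverse and supported on a nowhere dense closed subset $Z$ of $\Omega_\nu \cap \Omega'$. By (P2), $\pr^*\cA[e+\delta]$ is the simple object $\IC(K_n^- \times Y_\nu)$. It is not a quotient of ${}^pH^0(a^*\cB[\delta])$, whose support is smaller. So \eqref{inj} gives $\Hom(\cB, r^*\cA[e]) = 0$.

The strict support condition in (P1) for $\cA$ implies the same condition for $r^*\cA[e]$. Thus the restriction of $r^*\cA[e]$ to $Z$ lies in $\pD^{\leq -1}$, and $\Hom(r^*\cA[e],\cB) = 0$. Since $r^*\cA[e]$ is generically equal to $\bbF_p[d_\nu]$ on $\Omega_\nu$, we conclude by (P1).
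\end{proof}

\subsection{The key equivalence}

\begin{thm} \label{equiv}
The functor $i^*[-e]$ is an equivalence of abelian categories
$$P_K(X) \xrightarrow{\ \sim\ } P_{K_L}(Y).$$
\end{thm}

\begin{proof}
\emph{Step 1: the functor is well defined, exact and faithful.} Let $\cF \in P_K(X)$, and let $\Omega'$ and $\sigma$ be as in \ref{sections}. Pulling back the isomorphism $\act^*\cF \cong \pr^*\cF$ along $(\sigma, i \circ r) \colon \Omega' \to K_n \times X$ gives
\begin{equation} \label{localiso}
\cF|_{\Omega'} \cong (r^*i^*\cF)|_{\Omega'}.
\end{equation}
As $\Omega'$ is arbitrary, $r^*i^*\cF$ is perverse. By \ref{pullback}, $i^*\cF[-e]$ is perverse, and it is $K_L$-equivariant by (P3). The functor is therefore exact. It kills no nonzero object because $Y$ meets every orbit in $X$, so it is faithful.

\medskip

\emph{Step 2: the functor is full.} From now on fix $\Omega'$ containing $y_0$. Every orbit closure in $X$ contains $y_0$. By (P1), every object of $P_K(X)$ is then the intermediate extension of its restriction to $\Omega'$. For $\cF,\cF' \in P_K(X)$, the isomorphisms \eqref{localiso} thus give maps
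$$\Hom(\cF,\cF') \xrightarrow{\ i^*\ } \Hom(i^*\cF,i^*\cF') \xrightarrow{\ r^*\ } \Hom(\cF|_{\Omega'},\cF'|_{\Omega'}) = \Hom(\cF,\cF').$$
The first is injective by Step 1. The second is injective because, by \ref{pullback}, the functor $\cA \mapsto r^*\cA[e]|_{\Omega'}$ is exact and kills no simple object of $P_{K_L}(Y)$. These groups are finite by \ref{cartan}, so both maps are bijective.

\medskip

\emph{Step 3: the functor is essentially surjective.} Let $\cA \in P_{K_L}(Y)$, and let $\cE$ be the intermediate extension of $r^*\cA[e]$ from $\Omega$ to $X$. Then $i^*\cE[-e] = \cA$. It remains to show that $\cE$ is $K$-equivariant.

Consider the open subset
$$V := \{(g,z) \in K_n \times \Omega' \ : \ g\,\sigma(z) \in K_n^\circ\} \subset K_n \times X.$$
It contains $(1,y_0)$. On $V$ we can write $g\,\sigma(z) = u^- l u^+$, where $u^-$, $l$ and $u^+$ are morphisms from $V$ to the three factors of $K_n^\circ$. By \ref{contract}, $u^+$ fixes $r(z)$, so
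$$gz = g\,\sigma(z)\,r(z) = u^-\, l\, r(z).$$
Therefore
\begin{equation} \label{intertwine}
gz \in \Omega \quad \text{and} \quad r(gz) = l(g,z)\, r(z) \qquad \text{for all } (g,z) \in V.
\end{equation}
Since $\cA$ is $K_L$-equivariant, \eqref{intertwine} gives an isomorphism $\act^*\cE|_V \cong \pr^*\cE|_V$.

Put $d = \dim K_n$. By (P2), $\pr^*\cE[d]$ is the intermediate extension of its restriction to $K_n \times \Omega$. By \ref{pullback} and (P2), the composition factors of this restriction are among the $\IC(K_n \times \Omega_\nu)$, and their supports all contain $(1,y_0)$. Hence $\pr^*\cE[d]$ is the intermediate extension of its restriction to \emph{any} open subset of $K_n \times \Omega$ containing $(1,y_0)$.

This applies to $V$. By \eqref{intertwine} it also applies to $\tau(V)$, where $\tau$ is the automorphism $(g,z) \mapsto (g,gz)$ of $K_n \times X$. As $\act = \pr \circ \tau$, both $\act^*\cE[d]$ and $\pr^*\cE[d]$ are intermediate extensions from $V$. They are isomorphic on $V$, hence isomorphic, and $\cE$ is equivariant by (P3).
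\end{proof}

\begin{cor} \label{RforL}
If \textup{(R)} holds for $G$, then it holds for $L$.
\end{cor}

\begin{proof}
For $\nu \in A$, the equivalence \ref{equiv} sends the simple object $\bbF_p[d_\nu]$ on $X_\nu \cap X$ to $\bbF_p[d_\nu^L]$ on $Y_\nu$. This treats all $\nu \in \Lambda_-$. If $\nu$ is only antidominant for $L$, then $\nu - j\eta \in \Lambda_-$ for $j \gg 0$, and the central element $\eta(\varpi)^{-j}$ of $LL$ maps $Y_\nu$ isomorphically onto $Y_{\nu - j\eta}$.
\end{proof}

\section{The constant term functor} \label{secCT}

We assume (R) in this section, except in Subsection \ref{subnec}.

\subsection{The canonical filtration}
Call a subset $\Sigma \subset \Lambda_-$ \emph{closed} if $\nu \in \Sigma$ and $X_{\nu'} \subset X_\nu$ imply $\nu' \in \Sigma$. We say that an object of $\cP_G$ has \emph{type} $\Sigma$ if its composition factors are among the $\IC_\nu$ with $\nu \in \Sigma$.

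\begin{lem} \label{torsion}
\leavevmode
\begin{enumerate}[{\normalfont (i)}]
\item If $X_\nu \not\subset X_{\nu'}$, then $\Ext^1_{\cP_G}(\IC_\nu,\IC_{\nu'}) = 0$.
\item Let $\Sigma$ be closed. Every $\cF \in \cP_G$ has a unique subobject $\cF_0$ of type $\Lambda_- \setminus \Sigma$ such that $\cF/\cF_0$ has type $\Sigma$. The functors $\cF \mapsto \cF_0$ and $\cF \mapsto \cF/\cF_0$ are exact. They are respectively right and left adjoint to the inclusions of the objects of these two types.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{closure}, $Z := X_\nu \cap X_{\nu'}$ has dimension at most $d_\nu - 2$, so $\IC_\nu|_Z = \bbF_p[d_\nu]$ lies in $\pD^{\leq -2}$. The group in question embeds into
$$\Hom(\IC_\nu,\IC_{\nu'}[1]) = \Hom(\IC_\nu|_Z,\IC_{\nu'}[1]) = 0.$$

(ii) Let $\cF_0$ be the largest subobject of type $\Lambda_- \setminus \Sigma$. By (i) and d\'evissage, an exact sequence splits if its kernel has type $\Sigma$ and its cokernel has type $\Lambda_- \setminus \Sigma$. So if a composition series of $\cF/\cF_0$ had a factor not of type $\Sigma$, the first such factor would lift to a subobject of $\cF/\cF_0$. This contradicts the maximality of $\cF_0$.

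There are no nonzero morphisms between objects of the two types, which gives uniqueness, functoriality and the adjunctions. Each functor is thus exact on one side. The lengths of its values are additive in short exact sequences, so it is exact.
\end{proof}

By \ref{comb} (i), the set $\{\nu \in \Lambda_- : \deg \nu > j\}$ is closed for every $j \in \bbZ$. Let $\cF_{\leq j} \subset \cF$ be the corresponding subobject, and put $\gr_j\cF := \cF_{\leq j}/\cF_{\leq j-1}$. By \ref{comb} (i) and \ref{torsion} (i), there are no extensions between simple objects of the same degree and different classes modulo $Q_L$. Hence there is a canonical decomposition
$$\gr_j\cF = \bigoplus_{\deg c = j} \gr^c\cF, \qquad \gr^c\cF \in \cP_G^c.$$

\begin{defn}
We put $\gr := \bigoplus_c \gr^c \colon \cP_G \to \cP_G^{(L)}$.
\end{defn}

This functor is exact, preserves lengths, and restricts to the identity on $\cP_G^{(L)}$.

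\subsection{The factorization of $\CT_L^G$}
For $\cF \in \cP_G^c$ put $\res_c\cF := i_c^*\cF[\deg c]$. Let $\res := \bigoplus_c \res_c$ be the resulting functor on $\cP_G^{(L)}$.

\begin{prop} \label{resequiv}
The functor $\res$ is an equivalence $\cP_G^{(L)} \xrightarrow{\sim} \cP_{L,-}$.
\end{prop}

\begin{proof}
Every finite subset of $\Lambda_- \cap c$ is contained in a set $A$ as in \ref{setup}, by \ref{comb} (ii). For such $A$ we have $\Gr_L^c \cap \overline{X} = Y$ by \ref{repeller} (iii). In view of \ref{equiv}, it suffices to show that restriction to $X$ is an equivalence from the objects of type $A$ to $P_K(X)$.

An object of type $A$ is the intermediate extension of its restriction to $X$, so restriction is fully faithful by (P1). Conversely, let $\cF$ be the intermediate extension to $\overline{X}$ of an object of $P_K(X)$. It is equivariant by (P2) and (P3). By \ref{setup} the quotient $\cF/\cF_{\leq \deg c}$ is supported on $\overline{X} \setminus X$, so it is zero. Thus $\cF$ has type $A$.
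\end{proof}

\begin{prop} \label{factor}
There is a natural isomorphism $\CT_L^G \cong \res \circ \gr$.
\end{prop}

\begin{proof}
Fix $c$ and let $j = \deg c$. By \ref{input} (i), the triangulated functor $F_c$ kills $\IC_\nu$ for $\nu \notin c$. So it sends both morphisms
\begin{equation} \label{zigzag}
\cF \hookleftarrow \cF_{\leq j} \twoheadrightarrow \gr^c\cF
\end{equation}
to isomorphisms. Next, restriction to the closed subset $\Gr_L^c \subset S_c$ defines a morphism of triangulated functors $F_c \to i_c^*[\deg c]$. By \ref{input} (i) it is an isomorphism on $\IC_\nu$ for $\nu \in c$, hence on all of $\cP_G^c$. Thus $F_c(\cF) \cong \res_c(\gr^c\cF)$.
\end{proof}

\subsection{Compatibility with convolution}
Since $*$ is exact and $\IC_\nu * \IC_{\nu'} = \IC_{\nu+\nu'}$, we have $\cP_G^c * \cP_G^{c'} \subset \cP_G^{c+c'}$. So $\cP_G^{(L)}$ is a monoidal subcategory of $\cP_G$. Likewise, by \ref{RforL}, the category $\cP_L$ is monoidal and $\cP_{L,-}$ is a monoidal subcategory.

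\begin{lem} \label{grmon}
The functor $\gr$ is monoidal.
\end{lem}

\begin{proof}
Let $\cF,\cF' \in \cP_G$ and $j,j' \in \bbZ$. By exactness there are morphisms
$$\gr_j\cF * \gr_{j'}\cF' \twoheadleftarrow \cF_{\leq j} * \cF'_{\leq j'} \hookrightarrow \cF * \cF'.$$
The composition factors of the kernel of the first have degree $< j+j'$. So applying $\gr_{j+j'}$ gives a morphism $\gr_j\cF * \gr_{j'}\cF' \to \gr_{j+j'}(\cF * \cF')$. The sum of these is a natural transformation
$$\gr\cF * \gr\cF' \longrightarrow \gr(\cF * \cF')$$
between functors which are exact in each variable. It is the identity on $\cP_G^{(L)}$, which contains the simple objects, so it is an isomorphism. For three objects, both composites in the associativity diagram are induced by the inclusions $\cF_{\leq j} * \cF'_{\leq j'} * \cF''_{\leq j''} \subset \cF * \cF' * \cF''$, so they agree.
\end{proof}

\begin{lem} \label{resmon}
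The functor $\res$ is monoidal.
\end{lem}

\begin{proof}
Let $\cF \in \cP_G^c$ and $\cF' \in \cP_G^{c'}$. Let $\tilde{\imath} \colon \Gr_L^c \ttimes \Gr_L^{c'} \to \Gr_G \ttimes \Gr_G$ be the natural map and let $m_L \colon \Gr_L^c \ttimes \Gr_L^{c'} \to \Gr_L^{c+c'}$ be the convolution morphism. Then $m \circ \tilde{\imath} = i_{c+c'} \circ m_L$.

The map $LL \times \Gr_L \to LG \times \Gr_G$ is equivariant for $K_L \subset K$. So the definition of $\tbox$ by descent gives $\tilde{\imath}^*(\cF \tbox \cF') = i_c^*\cF \tbox i_{c'}^*\cF'$. The base change morphism is then a natural map
\begin{equation} \label{bc}
i_{c+c'}^*(\cF * \cF') = i_{c+c'}^*Rm_*(\cF \tbox \cF') \longrightarrow Rm_{L*}\,\tilde{\imath}^*(\cF \tbox \cF') = i_c^*\cF * i_{c'}^*\cF'.
\end{equation}

Suppose that $\cF = \IC_\nu$ and $\cF' = \IC_{\nu'}$. By \ref{repeller} (iii) and \ref{input} (ii), the map \eqref{bc} is a shift of the unit $\bbF_p \to Rm_{L*}\bbF_p$ for $Y_\nu \ttimes Y_{\nu'} \to Y_{\nu+\nu'}$. This is an isomorphism by \ref{input} (ii) for $L$. After the shift by $\deg c + \deg c'$, both sides of \eqref{bc} are exact in each variable by \ref{resequiv}. So \eqref{bc} is always an isomorphism.

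Base change morphisms are compatible with composition. Hence, for three objects, both composites in the associativity diagram equal the base change morphism for the triple twisted products. The unit object is clearly preserved. Since $\deg$ is additive, the shifts by $\deg c$ are compatible with these isomorphisms under the usual sign rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{Rholds} we may assume (R). By \ref{factor}, $\CT_L^G \cong \res \circ \gr$. The functor $\gr$ is exact and preserves lengths, hence is faithful. By \ref{grmon} it is a monoidal retraction onto $\cP_G^{(L)}$. By \ref{resequiv} and \ref{resmon}, $\res$ is a monoidal equivalence onto $\cP_{L,-}$. All three assertions follow.
\end{proof}

\subsection{Extensions}

\begin{proof}[Proof of Corollary \ref{mainext}]
If $c \neq c'$, the two constant terms are supported on different components of $\Gr_L$. Suppose that $c = c'$. An exact fully faithful functor with an exact adjoint, on either side, is fully faithful on bounded derived categories. So it preserves all Yoneda $\Ext$ groups.

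Let $\cP_{\leq j} \subset \cP_G$ be the subcategory of objects with $\cF = \cF_{\leq j}$, where $j = \deg c$. This inclusion has the exact right adjoint $\cF \mapsto \cF_{\leq j}$. The inclusion $\cP_G^c \subset \cP_{\leq j}$ has the exact left adjoint $\gr^c$. The inclusion $\cP_{L,-} \subset \cP_L$ has an exact left adjoint by \ref{torsion} (ii) for $L$, because $\Lambda_-$ is closed for $L$ by \ref{comb} (ii). Finally, by Theorem \ref{main}, $\CT_L^G$ identifies $\cP_G^c$ with a direct summand of the category $\cP_{L,-}$.
\end{proof}

\subsection{The necessity of (R)} \label{subnec}

\begin{prop} \label{necessary}
Let $E$ and $G$ be arbitrary. If $\CT_T^G$ sends $\cP_G$ to perverse sheaves, then \textup{(R)} holds.
\end{prop}

\begin{proof}
Let $\cF$ be the complex $\bbF_p[d_\nu]$ on $X_\nu$. Its perverse cohomology sheaves lie in $\cP_G$ by (P2) and (P3). By hypothesis $\CT_T^G$ is exact on $\cP_G$ and commutes with the perverse truncations of $\cF$. So the total dimension of the cohomology of $\CT_T^G\cF$ is the sum of the dimensions of the $\CT_T^G \IC(X_\mu)$, taken over the composition factors of all the ${}^pH^j(\cF)$.

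Each term of this sum is nonzero, because $S_\mu \cap X_\mu$ is the point $t_\mu$ of the open orbit. The sum equals $1$ by \ref{input} (i). Hence there is a single composition factor, and $\cF = \IC(X_\nu)$.
\end{proof}

\section{Tannakian interpretation} \label{secTann}

In this section $E = k(\!(t)\!)$, and $G$ and $\cG$ are obtained by base change from a reductive group over $k$. Then $\Lambda = X_*(T)$, and $M_{L,-}$ is the monoid denoted $M_{L,w_0^LX_*(T)_-}$ in \cite{CP}.

We give $\CT_L^G$ the tensor structure of \cite[6.6.1]{CP}, so that the morphisms \eqref{dualmaps} are the ones considered there. From Section \ref{secCT} we need only \ref{resequiv}, \ref{factor} and \ref{mainext}, which do not involve a monoidal structure.

Recall from \cite[5.2.2, 6.3.2]{CP} that the fiber functor $H = \bigoplus_j R^j\Gamma$ of $\cP_G$ is the sum of the weight functors $F_\nu$. The torus $T^\vee \subset M_G$ acts on $F_\nu$ by $\nu$, and the isomorphism $H \cong H^L \circ \CT_L^G$ respects these gradings. So the subfunctor of $H$ on which $Z_L$ acts by the character $c$ is
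$$H_c := \bigoplus_{\nu \in c} F_\nu \cong H^L \circ F_c.$$

\subsection{The closed immersion}
Let $\iota \colon M_{L,-} \to M_G$ be the second morphism in \eqref{dualmaps}.

\begin{thm} \label{closed}
There is a homomorphism $\pi \colon M_G \to M_{L,-}$ with $\pi \circ \iota = \id$. The morphism $\iota$ is a closed immersion, and its image is the centralizer of $Z_L$.
\end{thm}

\begin{proof}
The restriction of $\CT_L^G$ to $\cP_G^{(L)}$ is a tensor equivalence onto $\cP_{L,-}$, compatible with the fiber functors. So $M_{L,-}$ is the monoid of tensor endomorphisms of $H|_{\cP_G^{(L)}}$. Let $\pi$ be restriction to this subcategory. Then $\pi \circ \iota = \id$. As a section of a morphism of affine schemes, $\iota$ is a closed immersion.

Let $R$ be an $\bbF_p$-algebra. An element of $M_G(R)$ centralizes $Z_L$ if and only if it preserves $H_c(\cF) \otimes R$ for all $c$ and all $\cF$. The elements of $\iota(M_{L,-}(R))$ do so, because $\CT_L^G\cF$ is the direct sum of the $F_c(\cF)$.

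Conversely, let $g \in M_G(R)$ centralize $Z_L$, and put $g' = \iota(\pi(g))$. Both $g$ and $g'$ define endomorphisms of the functor $H_c \otimes R$, and they agree on $\cP_G^{(L)}$. The functor $H_c$ sends the two morphisms in \eqref{zigzag} to isomorphisms. So an endomorphism of $H_c \otimes R$ is determined by its values on the objects $\gr^c\cF$. Hence $g = g'$.
\end{proof}

\subsection{The open immersion}
The cocharacter $-\eta$ lies in $\Lambda_-$ and is central in $L$. Thus $\IC^L_{-\eta}$ lies in $\cP_{L,-}$ and is invertible in $\cP_L$. Let $\chi \in \cO(M_{L,-})$ be the character of this one-dimensional representation.

\begin{prop} \label{open}
The map $\cO(M_{L,-}) \to \cO(M_L)$ is injective, and $\cO(M_L) = \cO(M_{L,-})[\chi^{-1}]$.
\end{prop}

\begin{proof}
The subcategory $\cP_{L,-} \subset \cP_L$ is full and stable under subquotients. Hence $\cO(M_{L,-})$ is the subspace of $\cO(M_L)$ spanned by the matrix coefficients of its objects. The character $\chi$ is a unit in $\cO(M_L)$.

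Let $f$ be a matrix coefficient of an object $\cA \in \cP_L$. For $j \gg 0$ we have $\nu - j\eta \in \Lambda_-$ for every composition factor $\IC_\nu^L$ of $\cA$. Then $\cA * \IC^L_{-j\eta} \in \cP_{L,-}$, so $f\chi^j \in \cO(M_{L,-})$.
\end{proof}

\begin{cor} \label{units}
We have $M_G^\times = N_L \rtimes M_L^\times$, where $N_L := \ker(\pi|_{M_G^\times})$ is pro-unipotent and $M_L^\times$ is the centralizer of $Z_L$ in $M_G^\times$.
\end{cor}

\begin{proof}
The character $\chi$ is invertible on every unit of $M_{L,-}$, so $M_{L,-}^\times = M_L^\times$ by \ref{open}. The decomposition and the description of the centralizer follow by passing to units in \ref{closed}. The group $N_L$ acts trivially on $H(\gr\cF)$ for every $\cF$, so its image in each representation of $M_G$ is unipotent.
\end{proof}

\subsection{Strictness of the closed immersion}
We finish by showing that $\CT_L^G$ does forget some extensions.

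\begin{prop} \label{nonsplit}
For each $\alpha \in \Delta$ there is $\nu \in \Lambda_-$ such that $\nu - \alpha^\vee \in \Lambda_-$ and
$$\Ext^1_{\cP_G}(\IC_\nu,\IC_{\nu-\alpha^\vee}) \neq 0.$$
\end{prop}

\begin{proof}
Choose $\nu$ with $\langle\alpha,\nu\rangle = 0$ and $\langle\beta,\nu\rangle \leq -3$ for the other simple roots $\beta$. Then $\nu$ and $\nu - \alpha^\vee$ are antidominant. By \ref{mainext} we may replace $G$ by the Levi subgroup with simple root $\alpha$. There $\nu$ is central, so after a translation we may assume that $\nu = 0$.

Up to universal homeomorphism, $X_{-\alpha^\vee}$ is now the two-dimensional Schubert variety $C \subset \Gr_{\SL_2}$, which we do not perfect. The group $K$ acts on $C$ through $L^+\PGL_2$ and fixes the base point $o$. A neighborhood of $o$ is the cone $x^2 + yz = 0$.

The local cohomology $W := H^2_o(C,\cO_C)$ is graded in degrees $\leq -1$, and its socle is the line $W_{-1}$. The Frobenius $\varphi$ multiplies degrees by $p$. It is injective on $W$ because the cone is toric, hence Frobenius split. Let $h$ generate $W_{-1}$. If $h = \varphi(w) - w$, then the component of $w$ of degree $-p^j$ is $-\varphi^j(h) \neq 0$ for all $j \geq 0$, which is impossible. So $h$ has nonzero image under the Artin--Schreier injection
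$$W/(\varphi-1)W \hookrightarrow H^3_o(C,\bbF_p) = \Hom(\IC_0,\IC_{-\alpha^\vee}[1]).$$
Let $\cE$ be the corresponding non-split extension of perverse sheaves.

The group $L^+\PGL_2$ preserves the socle of $W$ and has no nontrivial characters, so it fixes $h$. Thus $\act^*h = \pr^*h$ in the local cohomology of $K_n \times C$ along $K_n \times \{o\}$. The Artin--Schreier sequence is compatible with pullback, so $\act^*\cE \cong \pr^*\cE$. By (P3), $\cE \in \cP_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintann}]
Parts (i), (ii) and (iii) are \ref{open}, \ref{closed} and \ref{units}. For (iv), suppose that $L \neq G$ and choose $\alpha \in \Delta \setminus \Delta_L$. The two composition factors of a non-split extension as in \ref{nonsplit} have different classes in $\pi_0(\Gr_L)$, so its constant term splits. Hence $\CT_L^G$ is not full, and $\iota$ is not an isomorphism. For $L = G$ the morphism $\iota$ is the identity.
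\end{proof}

\begin{thebibliography}{AGLR}

\bibitem[ALRR]{ALRR} P.~Achar, J.~Louren\c{c}o, T.~Richarz and S.~Riche, \emph{A modular ramified geometric Satake equivalence}, arXiv:2403.10651.

\bibitem[AGLR]{AGLR} J.~Ansch\"utz, I.~Gleason, J.~Louren\c{c}o and T.~Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[Bie]{Bie} P.~Bieker, \emph{Normality of Schubert varieties in affine Grassmannians II: The tamely ramified case}, arXiv:2508.04876.

\bibitem[BR]{BR} P.~Bieker and T.~Richarz, \emph{Normality of Schubert varieties in affine Grassmannians}, arXiv:2312.11154.

\bibitem[BK]{BK} C.~Bushnell and P.~Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. \textbf{77} (1998), 582--634.

\bibitem[Cas]{Cas} R.~Cass, \emph{Perverse $\bbF_p$-sheaves on the affine Grassmannian}, J. reine angew. Math. \textbf{785} (2022), 219--272.

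\bibitem[CL]{CL} R.~Cass and J.~Louren\c{c}o, \emph{Mod $p$ sheaves on Witt flags}, arXiv:2503.01796.

\bibitem[CP]{CP} R.~Cass and C.~P\'epin, \emph{Constant term functors with $\bbF_p$-coefficients}, Doc. Math. \textbf{29} (2024), 343--397. We use the numbering of arXiv:2107.00714.

\bibitem[CX]{CX} R.~Cass and Y.~Xu, \emph{Geometrization of the Satake transform for mod $p$ Hecke algebras}, arXiv:2211.16226.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[EK]{EK} M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque \textbf{293} (2004).

\bibitem[FHLR]{FHLR} N.~Fakhruddin, T.~Haines, J.~Louren\c{c}o and T.~Richarz, \emph{Singularities of local models}, Math. Ann. (2025).

\bibitem[Gab]{Gab} O.~Gabber, \emph{Notes on some $t$-structures}, in: Geometric aspects of Dwork theory, de Gruyter, 2004, 711--734.

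\bibitem[HR]{HR} T.~Haines and T.~Richarz, \emph{The test function conjecture for parahoric local models}, J. Amer. Math. Soc. \textbf{34} (2021), 135--218.

\bibitem[Jut]{Jut} D.~Juteau, \emph{Modular representations of reductive groups and geometry of affine Grassmannians}, arXiv:0804.2041.

\bibitem[MOV]{MOV} A.~Malkin, V.~Ostrik and M.~Vybornov, \emph{The minimal degeneration singularities in the affine Grassmannians}, Duke Math. J. \textbf{126} (2005), 233--249.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Ri13]{Ri13} T.~Richarz, \emph{Schubert varieties in twisted affine flag varieties and local models}, J. Algebra \textbf{375} (2013), 121--147.

\bibitem[Ri16]{Ri16} T.~Richarz, \emph{Affine Grassmannians and geometric Satake equivalences}, Int. Math. Res. Not. (2016), 3717--3767.

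\end{thebibliography}

\end{document}
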